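\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\Lim}{Lim}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\newcommand{\PP}{\mathbb P}
\newcommand{\JJ}{\mathbb S}

\begin{document}

\title{Forcing $\Box_\kappa$ with finite conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every uncountable cardinal $\kappa$ with $2^\kappa=\kappa^+$ we add a
$\Box_\kappa$-sequence by a proper forcing with finite conditions which
preserves all cofinalities. For $\kappa=\omega_1$ a second forcing, of size
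$\aleph_2$, preserves all cofinalities in ZFC alone and is strongly proper
when $2^{\aleph_0}\le\aleph_2$. This bound is optimal: relative to a Mahlo
cardinal, it is consistent with $2^{\aleph_0}=\aleph_3$ that every proper
forcing which adds $\Box_{\omega_1}$ collapses a cardinal.
\end{abstract}

\maketitle

\section{Introduction}

Jensen's principle $\Box_\kappa$ asks for a coherent choice of short clubs
$C_\alpha\subseteq\alpha$, one for each limit ordinal $\alpha<\kappa^+$. It
holds in $L$~\cite{Jen}, while large cardinals and forcing axioms refute many
of its instances, so it matters by what means it can be added. Jensen's own
forcing uses initial segments, and its conditions have size $\kappa$. We refer
to~\cite{CFM} for the classical theory, and to Hayut, Rinot and You~\cite{HRY}
for recent constructions in which the forcing is a Souslin tree.

Dolinar and D\v zamonja~\cite{DD} showed that $\Box_{\omega_1}$ can be added
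with \emph{finite conditions}, each consisting of a finite working part and a
finite set of elementary submodels. They built on the forcings of
Friedman~\cite{Fri} and Mitchell~\cite{Mit} for adding a club to $\omega_2$.
Their poset is proper and preserves cardinals, assuming CH and
$2^{\aleph_1}=\aleph_2$. Krueger~\cite{Kru14} found a strongly proper poset
under the same hypotheses, and Krueger and Mota~\cite{KM} dispensed with the
second of them. Neeman's poset~\cite{Nee17} needs no CH, but it collapses
$2^{\aleph_1}$ to $\aleph_2$. All of this concerns $\kappa=\omega_1$. The
nearest result we know at a larger cardinal is Gallart's forcing of a
simplified $(\omega_2,1)$-morass with finite conditions~\cite{Gal}.

Our first theorem removes the restriction on $\kappa$. It covers singular
cardinals as well.

\begin{theorem}\label{A}
Let $\kappa$ be an uncountable cardinal with $2^\kappa=\kappa^+$. There is a
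proper forcing with finite conditions which preserves all cofinalities and
forces $\Box_\kappa$.
\end{theorem}

For $\kappa=\omega_1$ we then determine how much cardinal arithmetic is needed.

\begin{theorem}\label{B}
There is, provably in ZFC, a forcing with finite conditions and of size
$\aleph_2$ which preserves all cofinalities and all stationary subsets of
$\omega_1$, and forces $\Box_{\omega_1}$. If $2^{\aleph_0}\le\aleph_2$, it is
strongly proper.
\end{theorem}

One would like to have properness with no hypothesis at all. This is
impossible, whether or not the conditions are finite.

\begin{theorem}\label{C}
Assume GCH. Let $\mu$ be a regular cardinal below a Mahlo cardinal, and let
$\kappa=\mu^+$. There is a forcing extension preserving $\mu$ and $\kappa$ in
which $2^{\aleph_0}=\kappa^{++}$ and every proper forcing that forces
$\Box_\kappa$ collapses a cardinal.
\end{theorem}

The reason is a ZFC theorem: a proper forcing which destroys a stationary
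subset of a regular cardinal $\lambda$ leaves the old continuum with size at
most $\lambda$ (Theorem~\ref{kill}).

The usual obstacle to results like Theorem~\ref{A} is that models of many
sizes have to be amalgamated. We do not list the ways in which they may
overlap. Instead, a finite set of values and models is a condition when some
initial segment of a square sequence has those values and is generic over all
those models. That initial segment is not part of the condition. Defining
finite conditions by the existence of a certificate is familiar from the work
of Asper\'o and Schindler~\cite{AS}.

The poset for Theorem~\ref{B} is defined by explicit clauses. Its side
conditions are Neeman's chains of models of two types~\cite{Nee14}, taken
inside a structure of size $\aleph_2$. Passing to such a structure goes back
to Abraham~\cite{Abr} and Todor\v cevi\'c, and Asper\'o~\cite{Asp} developed
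the idea to collapse $\aleph_3$ while preserving all other cardinals. The bare
existence in ZFC of a cardinal-preserving forcing for $\Box_{\omega_1}$ may
already be contained in that work, and we claim no priority for it. Our point
is the exact bound for properness given by Theorems~\ref{B} and~\ref{C}
together.

We do not know whether ZFC alone gives a cardinal-preserving forcing for
$\Box_\kappa$ when $\kappa>\omega_1$. Nor do we claim that the poset of
Theorem~\ref{A} is strongly proper.

\section{Preliminaries}

We write $\Lim(\lambda)$ for the set of nonzero limit ordinals below
$\lambda$, and $H_\theta$ for the sets of hereditary size less than $\theta$.
The letter $\chi$ denotes a sufficiently large regular cardinal. For a
countable elementary submodel $M$ we put $\delta_M=M\cap\omega_1$. If $|X|=\nu$
is regular and uncountable, a \emph{filtration} of $X$ is a continuous
$\subseteq$-increasing $\nu$-sequence of sets of size less than $\nu$ with
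union $X$. Any two filtrations of $X$ agree on a club.

\begin{df}\label{square}
A \emph{$\Box_\kappa$-sequence} is a sequence
$\langle C_\alpha\mid\alpha\in\Lim(\kappa^+)\rangle$ such that:
\begin{enumerate}
\item $C_\alpha$ is a club in $\alpha$ of order type at most $\kappa$;
\item if $\beta<\alpha$ is a limit point of $C_\alpha$, then
$C_\beta=C_\alpha\cap\beta$.
\end{enumerate}
\end{df}

\begin{df}
Let $\PP\in N\prec H_\chi$. A condition $q$ is \emph{$N$-generic} if, for every
dense $D\subseteq\PP$ in $N$, each extension of $q$ is compatible with a member
of $D\cap N$. It is \emph{strongly $N$-generic} if the same holds for every
dense subset $D$ of $\PP\cap N$. The forcing is \emph{(strongly) proper} if, for
club many countable $N$, each condition in $N$ has a (strongly) $N$-generic
extension.
\end{df}

Strongly generic conditions are generic. An $N$-generic condition forces that
every name in $N$ for an ordinal has its value in $N$. Proper forcing preserves
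stationary subsets of $[\lambda]^\omega$ for every uncountable $\lambda$; see
\cite[Chapter~31]{Jec}.

\begin{lemma}\label{pres}
Let $\PP$ be $\kappa^{++}$-c.c. Suppose that for every regular $\nu\le\kappa$,
every $p\in\PP$ and every $z\in H_\chi$ there is $N\prec H_\chi$ of size $\nu$
such that $\nu\cup\{\PP,z\}\subseteq N$ and $p$ has an $N$-generic extension.
Then $\PP$ preserves all cofinalities.
\end{lemma}

\begin{proof}
Otherwise there are regular cardinals $\nu<\rho$ and a condition $p$ forcing
that $\dot f$ maps $\nu$ cofinally into $\rho$. By the chain condition
$\rho\le\kappa^+$, so $\nu\le\kappa$. Take $N$ for $z=\dot f$. An $N$-generic
extension of $p$ forces the range of $\dot f$ into the bounded set $N\cap\rho$.
\end{proof}

\section{Background on elementary submodels}\label{models}

This section is used only in Section~\ref{zfc}. Lemmas~\ref{gap}
and~\ref{amal} are versions of results of Neeman~\cite{Nee14}. We prove them in
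the form required by our working part.

Fix a continuous increasing sequence $\langle U_\xi\mid\xi<\omega_2\rangle$ of
elementary submodels of $H_{\omega_2}$ of size $\aleph_1$, with
$\omega_1\subseteq U_0$ and $U_\xi\in U_{\xi+1}$. Its union $U$ is a transitive
elementary submodel of $H_{\omega_2}$ of size $\aleph_2$. If
$2^{\aleph_0}\le\aleph_2$, we also arrange that $H_{\omega_1}\subseteq U$.

\begin{df}
A \emph{small node} is a countable $M\prec H_{\omega_2}$ with $M\in U$. A
\emph{large node} is a $W\prec H_{\omega_2}$ with $\omega_1\subseteq W\in U$
which has a filtration all of whose terms belong to $W$. For a node $Q$ let
$\sigma(Q)=\sup(Q\cap\omega_2)$, and write $Q<R$ if $\sigma(Q)<\sigma(R)$.
\end{df}

The letters $K,M$ denote small nodes and $W$ denotes a large node. Large nodes
are transitive, and a small node is a subset of every node containing it as an
element. If $Q\in R$, then $\sigma(Q)\in R$, so $Q<R$.

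\begin{lemma}\label{nodes}
\begin{enumerate}
\item If $W\in M$, then $M\cap W$ is a small node and $M\cap W\in W$.
\item Let $z\in H_\chi$ and let $T\subseteq\omega_1$ be stationary. There are
$N,N'\prec H_\chi$ containing $z$ and $U$, of sizes $\aleph_0$ and $\aleph_1$,
such that $N\cap U$ is a small node, $\delta_N\in T$, and $N'\cap U$ is a large
node.
\item If $2^{\aleph_0}\le\aleph_2$, then $N\cap U$ is a small node for every
countable $N\prec H_\chi$ with $U\in N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By elementarity $M$ contains a filtration $\langle x_i\mid i<\omega_1\rangle$
of $W$ with terms in $W$. Then $M\cap W=x_{\delta_M}\in W$. Also
$M\cap W\prec W$ by the Tarski--Vaught test.

(2) Take a continuous $\in$-chain $\langle N_i\mid i<\omega_1\rangle$ of
countable elementary submodels of $H_\chi$ containing $z$ and
$\langle U_\xi\mid\xi<\omega_2\rangle$. Let $N'$ be its union. Then
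$N'\cap U=U_\xi$, where $\xi=N'\cap\omega_2$. As $U_\xi\in U$, there is a
filtration $\langle x_i\mid i<\omega_1\rangle$ of $U_\xi$ in $U$, and its terms
lie in $U$. The sets $N_i\cap U$ form another filtration of $U_\xi$, and they
lie in $N'$. For club many $i$ we have $\delta_{N_i}=i$ and $x_i=N_i\cap U$, so
that $x_i\in N'\cap U=U_\xi$. Hence $U_\xi$ is a large node. Let $N=N_i$ for
such an $i$ in $T$.

(3) A countable subset of $U$ lies inside some $U_\xi$. It is therefore the
image of a countable subset of $\omega_1$ under a function in $U$, and so it
belongs to $U$.
\end{proof}

\begin{df}
A \emph{chain} is a finite set $s$ of nodes which can be listed as
$Q_0\in Q_1\in\dots\in Q_{n-1}$, and such that $M\cap W\in s$ whenever
$M,W\in s$ and $W\in M$.
\end{df}

Such a listing is $<$-increasing. For $Q<R$ in a chain, we have $Q\in R$ if $R$
is large, and also if no large node lies strictly between $Q$ and $R$. If
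$M,W\in s$ and $W\in M$, we call the interval $[M\cap W,W)$ of $s$ a
\emph{gap} of $M$. Distinct gaps of $M$ are disjoint, since $W<W'$ in $s\cap M$
implies $W\in M\cap W'$.

\begin{lemma}\label{gap}
Let $s$ be a chain and $M\in s$.
\begin{enumerate}
\item A node $Q<M$ of $s$ lies outside $M$ if and only if it is in a gap of $M$.
\item If $W\in s$ and $W<M$, then $M\cap W\in s\cap W$.
\item $s\cap Q$ is a chain for every $Q\in s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $Q\in M$ and $Q<W\in s\cap M$, then $Q\in M\cap W$, so $Q$ is not in the
gap $[M\cap W,W)$. We prove the converse by induction on $\sigma(M)$. Suppose
$Q\notin M$, and let $W$ be the last large node before $M$. Then $Q<W$ and
$W\in M$. Either $Q$ lies in $[M\cap W,W)$, or $Q<M\cap W$. In the second case
$Q$ lies in a gap of $M\cap W$ by induction, and this is also a gap of $M$.

(2) This is clear if $W\in M$. Otherwise $M\cap W'<W<W'$ for some
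$W'\in s\cap M$. Then $M\cap W'\in W\subseteq W'$, so $M\cap W=M\cap W'$.

(3) If $Q$ is large, $s\cap Q$ is an initial segment of $s$. Suppose $Q$ is
small, and let $R<R'$ be consecutive in $s\cap Q$ but not in $s$. By (1), $R'$
is the upper end of a gap. So it is large, and $R\in R'$. The intersection
requirement holds by elementarity.
\end{proof}

\begin{lemma}\label{amal}
Let $s$ be a chain, $Q\in s$, and let $t\in Q$ be a chain with
$s\cap Q\subseteq t$. Call $W$ \emph{new} if $Q$ is small and
$W\in t\setminus s$. There is a chain $u$ obtained from $s\cup t$ by adding,
for each new $W$, small nodes
\[
Q\cap W=K^W_0\in K^W_1\in\dots\in K^W_{m(W)}\in W .
\]
The added nodes are pairwise distinct and lie outside $s\cup t$. Moreover,
whenever $K,W\in u$ and $W\in K$, one of the following holds:
\begin{enumerate}
\item[(a)] $W\in s$, and $K\cap W=K'\cap W$ for some $K'\in s$ with $W\in K'$;
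\item[(b)] $W\in t$, and $K\cap W=K'\cap W$ for some $K'\in t$ with $W\in K'$;
\item[(c)] $W$ is new, and $K\cap W$ is one of the $K_i^W$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to list $u$ as an $\in$-increasing sequence and to verify the last
assertion, which gives the intersection requirement. Note that (b) holds when
$K\in t$, since then $W\in(s\cup t)\cap Q=t$, and that (a) holds when
$K,W\in s$.

Suppose first that $Q$ is large. List $t$, and then the nodes of $s$ from $Q$
on. The remaining case is $K\in s\setminus t$ and $W\in t$. Here $Q<K$, and
$K'=K\cap Q$ gives (b) by Lemma~\ref{gap}(2).

Now let $Q$ be small. Start with the listing of $t$. Insert each gap
$[Q\cap W,W)$ of $s$ immediately before $W$, and append the nodes of $s$ from
$Q$ on. By Lemma~\ref{gap}(1) this lists $s\cup t$. The listing is
$\in$-increasing, because the predecessor of $W$ in $t$ belongs to $Q\cap W$.

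Let $W$ be new, and let $M_0$ be the first node of $s\setminus Q$ after $W$. It
is either $Q$ or $Q\cap W'$ for some $W'\in s\cap Q$ above $W$. So $W\in M_0$ and
$M_0\cap W=Q\cap W$. Let $M_0\in\dots\in M_m$ be the longest interval of $s$
which starts at $M_0$ and consists of small nodes. Each $M_i$ contains $W$.
Insert the nodes $K_i^W=M_i\cap W$ immediately before $W$. The predecessor of
$W$ was a node of $t$, so it belongs to $K_0^W$. The listing therefore remains
$\in$-increasing. In particular its terms are distinct.

It remains to check the last assertion for $K\notin t$. If $K=M_i\cap W'$ is an
added node, then $K\cap W=M_i\cap W$. So we may assume that $K\in s\setminus Q$
and that $W$ is new. We argue by induction on $\sigma(K)$, with
$M_0,\dots,M_m$ as above. If $K$ is one of these nodes, (c) holds. Otherwise
there is a large $W_1\in s$ with $M_0<W_1<K$. Then $K_1=K\cap W_1$ is a node of
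$s$ below $K$ by Lemma~\ref{gap}(2). It contains $W$, and
$K_1\cap W=K\cap W$. If $K_1\in Q$, then (b) holds. If not, apply the induction
hypothesis to $K_1$.
\end{proof}

\section{Forcing a square}

In this section $\kappa$ is an arbitrary uncountable cardinal. Let $\JJ$ be
Jensen's poset. Its elements are the sequences
$s=\langle C^s_\alpha\mid\alpha\in\Lim(\gamma_s+1)\rangle$, with
$\gamma_s\in\Lim(\kappa^+)$, which satisfy the two clauses of
Definition~\ref{square}. They are ordered by end-extension.

\begin{fact}[Jensen; see {\cite[\S6]{CFM}}]\label{jensen}
The poset $\JJ$ has size at most $2^\kappa$, is countably closed, and adds no
new $\kappa$-sequences of ground model elements. Every $s\in\JJ$ has extensions
$t$ with $\gamma_t$ arbitrarily large below $\kappa^+$.
\end{fact}

For $s\in\JJ$, $\alpha\in\Lim(\gamma_s+1)$ and $i<\kappa$, let $e_s(\alpha,i)$
be the $i$-th element of $C^s_\alpha$ if $i<\otp(C^s_\alpha)$, and let
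$e_s(\alpha,i)=\alpha$ otherwise.

Put $\theta=(2^\kappa)^+$, so that every subset of $\JJ$ belongs to $H_\theta$.
In this section a \emph{model} is an $M\prec H_\theta$ with $\JJ\in M$ and
$|M|\le\kappa$. We say that $s\in\JJ$ is \emph{generic over $M$} if, for every
dense open $E\subseteq\JJ$ in $M$, $s$ extends a member of $E\cap M$.

\begin{df}
The forcing $\PP_\kappa$ consists of the pairs $p=(f_p,\mathcal M_p)$ such that:
\begin{enumerate}
\item $f_p$ is a finite partial function from $\Lim(\kappa^+)\times\kappa$ to
$\kappa^+$;
\item $\mathcal M_p$ is a finite set of models;
\item there is $s\in\JJ$ such that $f_p\subseteq e_s$ and $s$ is generic over
every $M\in\mathcal M_p$.
\end{enumerate}
Any $s$ as in (3) is a \emph{witness} for $p$. A condition $q$ extends $p$ if
$f_p\subseteq f_q$ and $\mathcal M_p\subseteq\mathcal M_q$.
\end{df}

Every extension of a witness for $p$ is again a witness for $p$. Two conditions
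with a common witness are compatible, their coordinatewise union being a common
extension. The next lemma treats models of all sizes at once.

\begin{lemma}\label{generic}
Suppose that $N\prec H_\chi$ contains $\PP_\kappa$, $\JJ$ and $H_\theta$, and
that $M=N\cap H_\theta$ belongs to $\mathcal M_q$. Then $q$ is $N$-generic.
\end{lemma}

\begin{proof}
Let $D\in N$ be dense in $\PP_\kappa$. It suffices to show that every $q'\in D$
which extends $q$ is compatible with a member of $D\cap N$. Let $E$ be the set
of $t\in\JJ$ such that either $t$ is a witness for some member of $D$, or no
extension of $t$ is. Then $E$ is dense and open, and $E\in N\cap H_\theta=M$.

Let $s$ be a witness for $q'$. It is generic over $M$, so it extends some
$t\in E\cap M$. Since $s$ is a witness for a member of $D$, the second
alternative fails for $t$. By elementarity, $t$ is a witness for some
$r\in D\cap N$. Now $s$ is a common witness for $r$ and $q'$.
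\end{proof}

\begin{prop}\label{proper}
The forcing $\PP_\kappa$ is proper. If $2^\kappa=\kappa^+$, it preserves all
cofinalities.
\end{prop}

\begin{proof}
Let $N\prec H_\chi$ be countable and contain $\PP_\kappa$, $\JJ$, $H_\theta$ and
$p$. Then $p$ has a witness in $M=N\cap H_\theta$. By countable closure, this
witness extends to some $s$ which is generic over $M$. So
$(f_p,\mathcal M_p\cup\{M\})$ is a condition, and it is $N$-generic by
Lemma~\ref{generic}.

Now let $2^\kappa=\kappa^+$. Members of an antichain have distinct witnesses,
so $\PP_\kappa$ is $\kappa^{++}$-c.c. We verify the other hypothesis of
Lemma~\ref{pres}. Given $\nu$, $p$ and $z$, let $g\subseteq\JJ$ be generic over
$V$ and contain a witness for $p$. In $V[g]$ choose
$N\prec(H_\chi^V,\in,g)$ of size $\nu$ with
$\nu\cup\{\PP_\kappa,\JJ,H^V_\theta,z\}\subseteq N$. By Fact~\ref{jensen},
$N\in V$ and $N$ has size $\nu$ there. By elementarity, $g\cap N$ meets every
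dense open subset of $\JJ$ in $N$. The set $g$ is a chain whose members have
lengths cofinal in $\kappa^+$, and $\kappa^+$ is still regular. So some $s\in g$
is a witness for $p$ and extends every member of $g\cap N$.

This $s$ is generic over $M=N\cap H^V_\theta$. Hence, in $V$, the pair
$(f_p,\mathcal M_p\cup\{M\})$ is a condition. It is $N$-generic by
Lemma~\ref{generic}.
\end{proof}

\begin{prop}\label{addsquare}
If $G\subseteq\PP_\kappa$ is generic, then in $V[G]$ there is a sequence indexed
by $\Lim((\kappa^+)^V)$ which satisfies the two clauses of
Definition~\ref{square}.
\end{prop}

\begin{proof}
Write $\lambda=(\kappa^+)^V$ and $e=\bigcup_{p\in G}f_p$. Given a condition $p$
and $\alpha\in\Lim(\lambda)$, we can choose a witness $s$ for $p$ with
$\gamma_s\ge\alpha$ and add any value $e_s(\alpha,i)$ to $f_p$. By density, $e$
is defined on all of $\Lim(\lambda)\times\kappa$, and
\begin{enumerate}
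\item[(a)] for all $\eta<\alpha$ there is $i<\kappa$ with
$\eta<e(\alpha,i)<\alpha$.
\end{enumerate}
Every finite part of $e$ is contained in some $e_s$. Therefore:
\begin{enumerate}
\item[(b)] if $j<i$, then $e(\alpha,j)\le e(\alpha,i)\le\alpha$, and the first
inequality is strict unless $e(\alpha,j)=\alpha$;
\item[(c)] if $i\in\Lim(\kappa)$ and $\xi=e(\alpha,i)<\alpha$, then
$\xi\in\Lim(\lambda)$, $e(\xi,i)=\xi$, and $e(\xi,j)=e(\alpha,j)$ for all $j<i$.
\end{enumerate}

Let $C_\alpha=\{e(\alpha,i)\mid i<\kappa\}\cap\alpha$. By (a) and (b), it is
unbounded in $\alpha$ and has order type at most $\kappa$. Let $\beta<\alpha$ be
a limit point of $C_\alpha$. Then $\beta=\sup_{j<i}e(\alpha,j)$ for a limit
ordinal $i<\otp(C_\alpha)$. Put $\xi=e(\alpha,i)$. By (b) and (c),
$C_\xi=C_\alpha\cap\xi$. This set is unbounded in $\xi$, so $\xi=\beta$. Thus
$\beta\in C_\alpha$ and $C_\beta=C_\alpha\cap\beta$.
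\end{proof}

Propositions~\ref{proper} and~\ref{addsquare} prove Theorem~\ref{A}.

\begin{remark}
The forcing $\PP_\kappa$ is not another presentation of $\JJ$. The latter adds
no reals, whereas $C_\omega$ is a Cohen real. To see this, let $n<\omega$, and
obtain $\tau_n(s)$ from $s$ by replacing $C^s_\alpha$ with
$C^s_\alpha\mathbin{\triangle}\{n\}$ whenever $C^s_\alpha\cap\omega$ is
infinite. Then $\tau_n$ is an automorphism of $\JJ$ which belongs to every model.
If $n$ exceeds all natural numbers in $\ran(f_p)$, then $\tau_n$ sends witnesses
for $p$ to witnesses for $p$. So, beyond a fixed initial segment, $p$ can be
extended to force any given finite pattern into $C_\omega$.
\end{remark}

\section{Forcing a square without cardinal arithmetic}\label{zfc}

We return to the nodes and chains of Section~\ref{models}. Each node will carry
a finite function. Its small values approximate a club, and its ordinal values
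serve to make that club closed.

\begin{df}\label{Pstar}
The forcing $\PP^*$ consists of the functions $p$ whose domain $s_p$ is a chain
and which satisfy the following clauses.
\begin{enumerate}
\item For $Q\in s_p$, $p(Q)$ is a finite partial function from $Q\cap\omega_1$ to
$Q$. Each value $p(Q)(\gamma)$ is either an ordinal or a small node $K$ with
$\delta_K=\gamma$. In the second case we write $K\lhd_pQ$.
\item If $K\lhd_pQ$, then $K\in s_p$ and $p(K)=p(Q)\rest\delta_K$.
\item If $M,W\in s_p$ and $W\in M$, then $M\cap W\lhd_pW$.
\end{enumerate}
A condition $q$ extends $p$ if $s_p\subseteq s_q$ and $p(Q)\subseteq q(Q)$ for all
$Q\in s_p$.
\end{df}

Note that $p(Q)\in Q$. Also $\PP^*\subseteq U$, so $|\PP^*|\le\aleph_2$. By clause
(2), $\lhd_p$ is a tree order: if $K\lhd_pQ$, then the predecessors of $K$ are
exactly those $K'\lhd_pQ$ with $\delta_{K'}<\delta_K$.

For $Q\in s_p$, let $p|Q$ be the function on $s_p\cap Q$ given by
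\[
(p|Q)(R)=p(R)\rest(Q\cap\omega_1).
\]
This equals $p(R)$ if $R\subseteq Q$. Otherwise $Q$ is small and $R$ is large,
and it equals $p(Q\cap R)$ by clauses (2) and (3). In both cases it belongs to
$Q$. By Lemma~\ref{gap}(3), $p|Q$ is a condition in $Q$.

\begin{lemma}\label{reduct}
If $Q\in s_p$ and $r\in\PP^*\cap Q$ extends $p|Q$, then $r$ is compatible with $p$.
\end{lemma}

\begin{proof}
Put $s=s_p$ and $t=s_r$, and let $u$ be the chain given by Lemma~\ref{amal}.
Call $A\in s$ an \emph{anchor} in either of the following cases.
\begin{itemize}
\item $A$ is small and $A\in Q$. Put $\hat r(A)=r(A)$.
\item $Q$ is small and $A=Q\cap W$ for a (unique) $W\in s\cap Q$. Put
$\hat r(A)=r(W)$.
\end{itemize}
In both cases $p(A)\subseteq\hat r(A)\in A$.

For $R\in s$, let $A(R)$ be the last anchor $A$ with $A\unlhd_pR$, and put
\[
g(R)=p(R)\cup\hat r(A(R)).
\]
If there is no such anchor, put $g(R)=p(R)$. For $A=A(R)$ we have
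$p(R)\rest\delta_A=p(A)$ and $A\subseteq R$. So $g(R)$ is a function in $R$,
equal to $\hat r(A)$ below $\delta_A$ and to $p(R)$ from $\delta_A$ on.

Define $q$ on $u$ as follows.
\begin{enumerate}
\item[(i)] If $R\in t$ and $R\subseteq Q$, let $q(R)=r(R)$.
\item[(ii)] For all other $R\in s$, let $q(R)=g(R)$.
\item[(iii)] If $W$ is new, write $K_i=K^W_i$ for $i\le m=m(W)$, and
$K_{m+1}=W$. Let $q(K_0)=r(W)$ and
$q(K_{i+1})=q(K_i)\cup\{(\delta_{K_i},K_i)\}$.
\end{enumerate}
A small node in $s\cap t$ is its own anchor, so $q$ agrees with $g$ on all small
nodes of $s$. If $Q$ is small and $W\in s\cap t$, then $A(W)=Q\cap W$, because
$Q\cap W\lhd_pW$ and $\delta_A\le\delta_Q$ for every anchor $A$. Hence
$q(W)\supseteq r(W)$. It follows that $q$ extends both $p$ and $r$, once we know
that it is a condition.

Clause (1) of Definition~\ref{Pstar} is clear from the construction. For clause
(2), suppose $K\lhd_qR$. There are three possibilities.
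\begin{itemize}
\item The pair $(\delta_K,K)$ lies in an initial part of $q(R)$ of the form
$r(R')$. Then $K\in t$ and
$q(K)=r(K)=r(R')\rest\delta_K=q(R)\rest\delta_K$.
\item The node $R$ falls under (ii), $K\lhd_pR$, and either
$\delta_K\ge\delta_{A(R)}$ or $A(R)$ does not exist. Then $K$ and $R$ have the
same last anchor, or both have none. So $q(K)=g(K)=g(R)\rest\delta_K$.
\item The node $R$ falls under (iii) and $K$ is one of the $K_i$. Then
$q(K)=q(R)\rest\delta_K$ by definition.
\end{itemize}
For clause (3), let $K,W\in u$ with $W\in K$. In cases (a), (b) and (c) of
Lemma~\ref{amal}, the relation $K\cap W\lhd_qW$ is supplied by $p$, by $r$ and
by (iii), respectively.
\end{proof}

\begin{cor}\label{top}
If $Q$ is a node and $p\in\PP^*\cap Q$, then $p$ has an extension $q$ with
$Q\in s_q$.
\end{cor}

\begin{proof}
Apply Lemma~\ref{reduct} to the condition $\{(Q,\emptyset)\}$.
\end{proof}

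\begin{prop}\label{Pstarpres}
The forcing $\PP^*$ preserves all cofinalities and all stationary subsets of
$\omega_1$. If $2^{\aleph_0}\le\aleph_2$, it is strongly proper.
\end{prop}

\begin{proof}
Suppose that $N\prec H_\chi$ contains $\PP^*$ and $p$, and that $Q=N\cap U$ is a
node. Let $q$ extend $p$ with $Q\in s_q$. If $q'$ extends $q$ and $D$ is dense in
$\PP^*\cap N=\PP^*\cap Q$, then some $r\in D$ extends $q'|Q$. By
Lemma~\ref{reduct}, $r$ is compatible with $q'$. So $q$ is strongly $N$-generic.

Cofinalities are now preserved by Lemmas~\ref{nodes}(2) and~\ref{pres}. Let
$T\subseteq\omega_1$ be stationary, and let $p$ force that $\dot C$ is a club in
$\omega_1$. Choose such an $N$ countable, with $\dot C\in N$ and $\delta_N\in T$.
Then $q$ forces $\delta_N\in\dot C$. The last assertion follows from
Lemma~\ref{nodes}(3).
\end{proof}

Let $G\subseteq\PP^*$ be generic, and work in $V[G]$. Put
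$\Sigma=\bigcup_{p\in G}s_p$. The map $\sigma$ is injective on $\Sigma$. For
$Q\in\Sigma$, let $F_Q$ be the union of the functions $p(Q)$ with $p\in G$ and
$Q\in s_p$. Write $K\lhd Q$ if $K\lhd_pQ$ for some $p\in G$. In that case
$F_K=F_Q\rest\delta_K$. Finally, let
\[
c_Q=\{\sigma(K)\mid K\lhd Q\}.
\]

\begin{lemma}\label{threads}
Let $W\in\Sigma$ be large. Then $c_W$ is a club in $\sigma(W)$ of order type at
most $\omega_1$. If $\varepsilon<\sigma(W)$ is a limit point of $c_W$, then
$\varepsilon=\sigma(K)$ for some $K\in\Sigma$, and $c_W\cap\varepsilon=c_K$.
\end{lemma}

\begin{proof}
The predecessors of $W$ are ordered in the same way by $\sigma(K)$ and by
$\delta_K$, which bounds the order type. Let $W\in s_p$ and
$\beta\in W\cap\omega_2$. Choose a small node $M$ containing $p$ and $\beta$, and
extend $p$ to $q$ with $M\in s_q$. Then $M\cap W\lhd_qW$ and
$\beta<\sigma(M\cap W)$. By density, $c_W$ is unbounded in $\sigma(W)$.

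Let $\varepsilon<\sigma(W)$ be a limit point of $c_W$, and let $K$ be the first
predecessor of $W$ with $\sigma(K)\ge\varepsilon$. Then $c_K=c_W\cap\varepsilon$,
so $K$ has predecessors but no last one. To prove $\sigma(K)=\varepsilon$, we
show that every $\beta\in K\cap\omega_2$ belongs to a predecessor of $K$.

Consider any condition $p$ with $K\in s_p$. Let $\gamma_0$ be the largest
$\delta_{K'}$ with $K'\lhd_pK$, or $0$ if there is none. Choose
$\gamma\notin\dom p(K)$ with $\gamma_0<\gamma<\gamma_0+\omega$. Then
$\gamma<\delta_K$. Add the pair $(\gamma,\beta)$ to $p(R)$ for every $R$ with
$K\unlhd_pR$. The result is a condition, since among the predecessors $K'$ of
such an $R$, the ones which receive the new pair are exactly those with
$\delta_{K'}>\gamma$.

By density, $F_K(\gamma)=\beta$ for some $\gamma<\gamma_0+\omega$, where
$\gamma_0$ is $0$ or is $\delta_{K'}$ for some $K'\lhd K$. Take $K''\lhd K$ with
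$\delta_{K''}>\gamma_0$. As $\delta_{K''}$ is a limit ordinal, it exceeds
$\gamma$. Hence $\beta=F_{K''}(\gamma)\in K''$.
\end{proof}

Let $D$ be the set of limit points below $\omega_2$ of
$\{\sigma(W)\mid W\in\Sigma\text{ is large}\}$. By Lemma~\ref{nodes}(2) and
Corollary~\ref{top}, $D$ is a club in $\omega_2$.

\begin{lemma}\label{closed}
Every $\alpha\in D$ of cofinality $\omega_1$ is $\sigma(W)$ for some large
$W\in\Sigma$.
\end{lemma}

\begin{proof}
Let $Q$ be the first node of $\Sigma$ with $\sigma(Q)\ge\alpha$. Suppose that $Q$
is small. By Lemma~\ref{gap}(1), every $R<Q$ in $\Sigma$ is equal to or below
some $R'\in\Sigma\cap Q$, and then $\sigma(R')\in Q\cap\alpha$. So the countable
set $Q\cap\alpha$ is cofinal in $\alpha$, a contradiction. Hence $Q$ is large.
The set $c_Q$ is cofinal in $\sigma(Q)$, and it is contained in $\alpha$ by the
choice of $Q$. So $\sigma(Q)=\alpha$.
\end{proof}

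\begin{prop}\label{Pstarsquare}
$V[G]\models\Box_{\omega_1}$.
\end{prop}

\begin{proof}
Let $\pi:\omega_2\to D$ be the increasing enumeration. If $\xi$ has cofinality
$\omega_1$, take $W$ with $\sigma(W)=\pi(\xi)$ and put $C_\xi=\pi^{-1}[c_W]$. As
$D\cap\pi(\xi)$ is a club in $\pi(\xi)$, the set $C_\xi$ is a club in $\xi$ of
order type $\omega_1$.

Suppose that $\zeta<\xi$ is a limit point of such a $C_\xi$. Then $\zeta$ has
countable cofinality, and $\pi(\zeta)$ is a limit point of $c_W$. By
Lemma~\ref{threads} and the injectivity of $\sigma$, the set $C_\xi\cap\zeta$
depends only on $\zeta$. Let $C_\zeta$ be this set. For every remaining limit
ordinal $\zeta$, let $C_\zeta$ be cofinal in $\zeta$ of order type $\omega$. The
result is a $\Box_{\omega_1}$-sequence.
\end{proof}

Propositions~\ref{Pstarpres} and~\ref{Pstarsquare} prove Theorem~\ref{B}.

\section{Preservation of stationary sets}

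We now show that a large continuum limits what proper forcing can do.

\begin{theorem}\label{kill}
Let $\lambda\ge\omega_2$ be regular and let $B\subseteq\lambda$ be stationary.
Suppose that, in an extension $V[G]$ by a proper forcing, some club
$C\subseteq\lambda$ is disjoint from $B$. Then
$|(2^{\aleph_0})^V|\le|\lambda|$ in $V[G]$.
\end{theorem}

The proof constructs continuum many stationary subsets of $[\lambda]^\omega$, in
the tradition of Baumgartner and Taylor~\cite{BT}. The game below is a variant of
one used by Veli\v ckovi\'c~\cite{Vel}, and patterns along a ladder system occur
in Foreman and Todor\v cevi\'c~\cite{FT}. The additional feature we need is that
the gaps of our countable sets end at points of $B$.

Proper forcing preserves stationary sets of ordinals of countable cofinality. So
we may assume that every element of $B$ has uncountable cofinality. By Shelah's
club guessing theorem (see~\cite{AM}), we can fix increasing cofinal maps
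$\ell_\delta:\omega\to\delta$, for $\delta<\lambda$ of cofinality $\omega$, such
that every club of $\lambda$ contains the range of some $\ell_\delta$.

For an infinite $A\subseteq\omega$, let $T_A$ be the set of
$x\in[\lambda]^\omega$ with no largest element such that, with $\delta=\sup x$,
for all but finitely many $j\in\omega\setminus A$,
\[
\min(x\setminus\ell_\delta(j))\in B\setminus\ell_\delta(j+1).
\]

\begin{lemma}\label{TA}
Each $T_A$ is stationary in $[\lambda]^\omega$.
\end{lemma}

\begin{proof}
Let $F:[\lambda]^{<\omega}\to\lambda$, and consider the following game of length
$\omega$. In round $k$, player II plays $\eta_k<\lambda$, then player I plays
$\gamma_k<\lambda$, and then II plays $\xi_k\in B$ above $\gamma_k$. Let $x$ be
the closure of $\{\xi_k\mid k<\omega\}$ under $F$. Player II wins if
$x\cap\xi_k\subseteq\eta_k$ for all $k$. A loss for II is decided at a finite
stage, so the game is determined.

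Suppose that $\tau$ is a strategy for I. Choose $\xi_0<\xi_1<\cdots$ in $B$, each
closed under $\tau$, and let $x$ be the closure of this set under $F$. Since
$\xi_k$ has uncountable cofinality, there is $\eta_k<\xi_k$ with
$x\cap\xi_k\subseteq\eta_k$. When II plays these ordinals, the reply $\gamma_k$
given by $\tau$ is below $\xi_k$. So the play is legal and II wins it. Therefore
II has a winning strategy.

Choose $\delta$ such that every value of $\ell=\ell_\delta$ is a limit ordinal
closed under $F$ and under this winning strategy. Enumerate $A$ as
$a_0<a_1<\cdots$. Let I play $\gamma_k=\ell(a_k)$ against the strategy. By
induction on $k$,
\[
\ell(a_k)<\xi_k<\ell(a_k+1)\qquad\text{and}\qquad\eta_{k+1}<\ell(a_k+1).
\]
So the resulting set $x$ is a cofinal subset of $\delta$. If $a_k<j<a_{k+1}$, then
\[
x\cap\xi_{k+1}\subseteq\eta_{k+1}<\ell(j)<\ell(j+1)<\xi_{k+1}.
\]
Hence $\min(x\setminus\ell(j))=\xi_{k+1}\in B\setminus\ell(j+1)$. Thus $x\in T_A$,
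and $x$ is closed under $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{kill}]
In $V[G]$, for each $\delta$ with $\ell_\delta$ defined, put
\[
Z_\delta=\{j<\omega\mid C\cap[\ell_\delta(j),\ell_\delta(j+1))\ne\emptyset\}.
\]
Let $A\in V$ be an infinite subset of $\omega$. By properness $T_A$ is still
stationary. Choose $x\in T_A$ closed under the maps
$\beta\mapsto\min(C\setminus\beta)$ and $\beta\mapsto\sup(C\cap\beta)$, and let
$\delta=\sup x$. Closure under the first map shows that $C$ is unbounded in
$\delta$, so $Z_\delta$ is infinite.

For all but finitely many $j\notin A$, the ordinal
$\xi=\min(x\setminus\ell_\delta(j))$ lies in $B$ and is at least
$\ell_\delta(j+1)$. As $\xi\notin C$, we have $\sup(C\cap\xi)\in x\cap\xi$. So
$\sup(C\cap\xi)<\ell_\delta(j)$, and $j\notin Z_\delta$. Thus
$Z_\delta\setminus A$ is finite.

Let $\mathcal A\in V$ be an almost disjoint family of $(2^{\aleph_0})^V$ infinite
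subsets of $\omega$. We have shown that each member of $\mathcal A$ almost
contains an infinite $Z_\delta$. No $\delta$ serves two members, so $\mathcal A$
injects into $\lambda$ in $V[G]$.
\end{proof}

To apply the theorem we need a stationary set which has to be destroyed if square
is to hold. The following notion is due to Krueger~\cite{Kru09}.

\begin{df}
Let $\kappa$ be regular and uncountable. A \emph{disjoint stationary sequence} on
$\kappa^+$ is a sequence $\langle\mathcal S_\alpha\mid\alpha\in B\rangle$ of
pairwise disjoint sets such that $B\subseteq\kappa^+$ is a stationary set of
ordinals of cofinality $\kappa$, and each $\mathcal S_\alpha$ is stationary in
$[\alpha]^{<\kappa}$.
\end{df}

The last requirement says that, for some (equivalently, every) filtration
$\langle x_i\mid i<\kappa\rangle$ of $\alpha$, the set
$\{i\mid x_i\in\mathcal S_\alpha\}$ is stationary in $\kappa$. Hence such a
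sequence survives in any extension which keeps $\kappa$ and $\kappa^+$ regular
and preserves their stationary subsets.

\begin{fact}[Krueger~\cite{Kru09}; for $\mu=\omega$, Friedman and
Krueger~\cite{FK}]\label{dss}
Under the hypotheses of Theorem~\ref{C}, there is a forcing extension preserving
$\mu$ and $\kappa$ in which there is a disjoint stationary sequence on $\kappa^+$.
\end{fact}

Krueger also showed that such a sequence refutes approachability. We include the
short argument for square.

\begin{lemma}\label{nosquare}
If there is a disjoint stationary sequence on $\kappa^+$, then $\Box_\kappa$ fails.
\end{lemma}

\begin{proof}
Suppose that $\langle C_\gamma\mid\gamma\in\Lim(\kappa^+)\rangle$ is a
$\Box_\kappa$-sequence. Fix surjections $h_\beta:\kappa\to\beta+1$ for
$\beta<\kappa^+$, and put
\[
y_\gamma=\bigcup_{\beta\in C_\gamma}h_\beta[\otp(C_\gamma)].
\]
Let $\alpha\in B$. By coherence, the sets $y_\gamma$, for $\gamma<\alpha$ a limit
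point of $C_\alpha$, form a filtration of $\alpha$. So
$y_\gamma\in\mathcal S_\alpha$ for some $\gamma<\alpha$. By Fodor's lemma the same
$\gamma$ works for two different $\alpha$, contradicting disjointness.
\end{proof}

\begin{cor}\label{obstruction}
Let $\kappa$ be a successor cardinal. Suppose that $2^{\aleph_0}>\kappa^+$ and that
there is a disjoint stationary sequence on $\kappa^+$. Then $\Box_\kappa$ fails in
every cardinal-preserving extension by a proper forcing.
\end{cor}

\begin{proof}
By Theorem~\ref{kill}, such an extension preserves stationary subsets of
$\kappa^+$. It also preserves stationary subsets of $\kappa$, by the same theorem if
$\kappa\ge\omega_2$ and by properness if $\kappa=\omega_1$. So the disjoint
stationary sequence survives, and Lemma~\ref{nosquare} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Over the model of Fact~\ref{dss}, add $\kappa^{++}$ Cohen reals. If the continuum
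is now larger than $\kappa^{++}$, collapse it to $\kappa^{++}$ with conditions of
size at most $\kappa^+$. The first forcing is c.c.c., and the second adds no
subsets of $\kappa^+$. So the disjoint stationary sequence survives, and
$2^{\aleph_0}=\kappa^{++}$. Now apply Corollary~\ref{obstruction}.
\end{proof}

\begin{remark}
Taking $\mu=\omega$, we see that the hypothesis $2^{\aleph_0}\le\aleph_2$ in
Theorem~\ref{B} cannot be weakened to $2^{\aleph_0}\le\aleph_3$, even for ordinary
properness. The size of the forcing cannot be lowered either: an $\aleph_2$-c.c.\
forcing which preserves stationary subsets of $\omega_1$ preserves every disjoint
stationary sequence on $\omega_2$. Finally, the Mahlo cardinal in Theorem~\ref{C}
is necessary, since $\Box_\kappa$ already holds when $\kappa^+$ is not Mahlo in
$L$~\cite{Jen}.
\end{remark}

\end{document}
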